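\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsfonts, amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Degenerations of log Calabi-Yau pairs via Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
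We give a short proof of Jiao's theorem that the components of locally stable degenerations of $\epsilon$-lc Fano pairs, or of polarised log Calabi-Yau pairs, are birationally bounded. In place of moduli spaces, semistable reduction and toroidal geometry, we use the fact that a logarithmic volume form is never exact. The proof bounds every log canonical place over the special fiber, whatever its multiplicity.
\end{abstract}

\maketitle
The ground field is $\CC$.

\section{Introduction}

Locally stable morphisms are the families used to compactify moduli spaces of varieties, see \cite{Kol23}. Their special fibers need not be bounded when their general fibers are. Jiao \cite{Jia23} showed that, for Fano pairs and for polarised log Calabi-Yau pairs, the components of the special fibers are still bounded up to birational equivalence. The aim of this paper is to give a simpler proof of his theorem.

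\begin{thm}[{\cite[Theorem 1.1]{Jia23}}]\label{thm:stable}
Let $d$ be a natural number and let $c,v,\epsilon$ be positive rational numbers. Consider all locally stable fibrations $f:(X,\Delta)\to C$ of relative dimension $d$ over smooth curves for which one of the following holds:
\begin{enumerate}
\item $-(K_X+\Delta)$ is $f$-ample, the coefficients of $\Delta$ lie in $c\mathbb{N}$, and a general fiber $(X_g,\Delta_g)$ is $\epsilon$-lc;
\item $K_X+\Delta\sim_{\QQ,C}0$, and some divisor $N$ on $X$ makes a general fiber $(X_g,\Delta_g),N_g$ a $(d,c,v)$-polarised Calabi-Yau pair.
\end{enumerate}
The irreducible components of their closed fibers form a birationally bounded set.
\end{thm}

Without local stability, \cite[Theorem 1.2]{Jia23} shows that a place $P$ as in the next theorem is dominated by a member of a bounded family, with degree dividing $\min\{l,(\mult_Pf^*0)!\}$ for a fixed $l$. We obtain this with $l=1$.

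\begin{thm}\label{thm:flat}
Let $d,c,v,\epsilon$ be as above. Consider all lc pairs $(X,\Delta)$ with a fibration $f:X\to C$ of relative dimension $d$ over a smooth curve for which one of the following holds:
\begin{enumerate}
\item $-(K_X+\Delta)$ is $f$-ample and a general fiber $(X_g,\Delta_g)$ is $\epsilon$-lc;
\item condition (2) of Theorem \ref{thm:stable}.
\end{enumerate}
The vertical lc places of the pairs $(X,\Delta+\lct(X,\Delta;f^*0)f^*0)$, where $0\in C$ is any closed point, form a birationally bounded set.
\end{thm}

Both theorems follow from the next one, which has no condition on coefficients.

\begin{thm}\label{thm:core}
Let $d,D$ be natural numbers. Consider all lc pairs $(X,B)$ with a fibration $f:X\to C$ of relative dimension $d$ over a smooth curve such that
\begin{itemize}
\item $K_X+B\sim_{\QQ,C}0$, and
\item the generic fiber $X_\eta$ has a very ample divisor $H$ with $H^d\le D$ and $H^{d-1}\cdot\Supp B_\eta\le D$.
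\end{itemize}
Their vertical lc places form a birationally bounded set.
\end{thm}

The proof in \cite{Jia23} maps the curve to a moduli space of polarised Calabi-Yau pairs, applies semistable reduction \cite{AK00}, \cite{ALT19} to the universal family, and studies lc places on toroidal models. Degenerations of Fano varieties are also studied by Birkar and Loginov \cite{BL20} in relative dimension two, and by Birkar and Qu \cite{BQ24} in all dimensions. Again by toroidal methods, \cite[Theorem 1.3]{BQ24} shows that the support $P$ of an irreducible fiber of a generically $\epsilon$-lc klt Fano fibration has a dominant rational map to a bounded variety with rational general fibers. This is close to Theorem \ref{thm:flat}(1), and it only requires $(X,tP)$ to be lc for a fixed $t>0$.

We prove Theorem \ref{thm:core} by writing down generators of the function field of the place $P$. They are leading coefficients along $P$ of functions of bounded degree. The main observation, Lemma \ref{lem:key}, concerns the volume form $\theta$ of the generic fiber. If $k<d$ and $x_1,\dots,x_k$ have algebraically independent leading coefficients, then the leading coefficient of any nonzero Jacobian $\dd x_1\wedge\dots\wedge\dd x_d/\theta$ is independent of them. Otherwise the logarithmic form that $\theta$ induces on a cover of $P$ would be exact. After $d$ steps we have a transcendence basis, and a trace argument supplies the remaining generators. Describing vertical lc places by the poles of a volume form is the viewpoint of \cite{KS06} and \cite{MN15}. We have not found this use of Jacobians in the literature.

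Besides resolution of singularities, the only deep input to Theorem \ref{thm:core} is a theorem of Deligne \cite{Del71}. To deduce Theorems \ref{thm:stable} and \ref{thm:flat} we use, as Jiao does, the boundedness of the general fiber \cite{Bir21}, \cite{Bir23}. We also follow his idea of reducing the Fano case to the Calabi-Yau case by a bounded complement \cite{Bir19}. We do not treat the supplementary result on boundaries in \cite[Section 6]{Jia23}.

\section{Preliminary}

\subsection{Notation and definitions}
Our terminology is that of \cite{KM98}. Pairs are normal and quasi-projective, and their boundaries are $\QQ$-divisors. A \emph{fibration} is a projective morphism $f:X\to C$ of normal varieties with $f_*\mathcal{O}_X=\mathcal{O}_C$ and $\dim X>\dim C$. For us $C$ is always a smooth curve. An \emph{lc place} of a pair is a prime divisor over it with log discrepancy $0$, and it is \emph{vertical} if it maps to a closed point of $C$. A fibration $f:(X,\Delta)\to C$ is \emph{locally stable} if $(X,\Delta+f^*0)$ is lc for every closed point $0\in C$.

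\begin{defn}
A set of varieties is \emph{birationally bounded} if each member is birational to a closed fiber of one projective morphism $\mathcal{W}\to\mathcal{T}$ of schemes of finite type. The subvarieties of bounded degree in a fixed projective space are an example.
\end{defn}

\begin{defn}
A \emph{$(d,c,v)$-polarised Calabi-Yau pair} $(Z,\Delta),N$ is given by a projective lc pair of dimension $d$ and an ample integral divisor $N\ge0$ such that $K_Z+\Delta\sim_\QQ0$, the divisor $\Delta/c$ is integral, $\vol(N)=v$, and $(Z,\Delta+uN)$ is lc for some $u>0$. The usual definition allows slc pairs, but our general fibers are normal.
\end{defn}

\subsection{Known results}
The first result follows from the degeneration of the logarithmic Hodge to de Rham spectral sequence.

\begin{thm}[{\cite[3.2.13, 3.2.14]{Del71}}]\label{thm:deligne}
If $Z$ is a smooth projective variety of dimension $d$ and $S$ is a reduced snc divisor on it, then $H^0(Z,K_Z+S)\to H^d(Z\setminus S,\CC)$ is injective.
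\end{thm}

The next two results and \cite{BCHM10} are not used for Theorem \ref{thm:core}. They only serve to verify its hypotheses.

\begin{thm}\label{thm:fibers}
Given $d,c,v,\epsilon$, there are a natural number $a$ and a rational number $u>0$ with the following properties.
\begin{enumerate}
\item If $Z$ is an $\epsilon$-lc Fano variety of dimension $d$, then $-aK_Z$ is very ample and $(-K_Z)^d\le a$.
\item If $(Z,\Delta),N$ is a $(d,c,v)$-polarised Calabi-Yau pair, then $a(K_Z+\Delta+uN)$ is very ample.
\end{enumerate}
\end{thm}

Part (1) is a standard form of \cite[Theorem 1.1]{Bir21}. Part (2) combines \cite[Theorem 1.7]{Bir23} with \cite[Theorem 1.1]{HMX18}, and is contained in Lemma 7.7 of the first arXiv version of \cite{Bir23}. These conclusions pass from the general fibers of a fibration to its generic fiber. Indeed, the geometric generic fiber is isomorphic as a scheme to a very general closed fiber, compatibly with any finitely many given divisors, and very ampleness descends under field extensions.

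\begin{thm}[{\cite[Theorem 1.8]{Bir19}}]\label{thm:complement}
Given $d$, there is a natural number $I$ with the following property. Let $X\to C$ be a fibration of relative dimension $d$ with $X$ klt and $-K_X$ ample over $C$. Let $P$ be a reduced divisor such that $(X,P)$ is lc and $-(K_X+P)$ is nef over $C$. Then over a neighborhood of any given point of $C$ there is $B\ge P$ such that $(X,B)$ is lc and $I(K_X+B)\sim0$.
\end{thm}

\subsection{Heights and leading coefficients}\label{ss:setup}
From here to the end of Section \ref{sec:trace}, let $(X,B)\to C$ and $H$ be as in Theorem \ref{thm:core}, and let $P$ be an lc place of $(X,B)$ over a closed point $0\in C$. Put $K=\CC(C)$ and $F=\CC(X)$.

The degree of a divisor $E$ on $X_\eta$ is $\deg E=H^{d-1}\cdot E$. The \emph{height} $h(x)$ of $x\in F$ is the degree of its polar divisor on $X_\eta$. Fix affine coordinates for the embedding given by $H$. They generate $F$ over $K$, and their linear combinations have height at most $D$.

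\begin{lemma}\label{lem:relation}
Let $b$ be a positive integer. Any $d+1$ elements of $F$ whose heights add up to at most $b$ satisfy a nonzero polynomial equation over $K$ of degree at most $n=(d+1)b^d$.
\end{lemma}
\begin{proof}
Let $E$ be the sum of their polar divisors. The monomials of degree at most $n$ in these elements lie in $H^0(X_\eta,nE)$. Over the algebraic closure of $K$, a member of $|nE|$ has degree at most $nb$, so it has multiplicity at most $nb$ at a fixed smooth point. Taking jets at that point gives
\[
h^0(X_\eta,nE)\le\binom{nb+d}{d}\le b^d\binom{n+d}{d}<\binom{n+d+1}{d+1}.
\]
The right side is the number of monomials, so they are linearly dependent.
\end{proof}

Let $\widehat F$ be the completion of $F$ at $\ord_P$. We work inside a fixed algebraic closure of $\widehat F$, and write $\ord$ for the unique extension of $\ord_P$ to it. Let $t\in K$ be a local parameter at $0$, put $m=\ord t=\mult_Pf^*0$, and fix $\tau$ with $\tau^m=t$. Thus $\ord\tau=1$.

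If $x\neq0$ has integral order, its \emph{leading coefficient} $\bar x$ is the residue class of $x/\tau^{\ord x}$. Elements of $K^*$ have leading coefficients in $\CC^*$. Recall that, in residue characteristic zero and with value group $\ZZ$, adjoining an $r$-th root of an element whose order is divisible by $r$ is an unramified extension. In particular $\widehat F(\tau)$ has value group $\ZZ$.

\begin{lemma}\label{lem:leading}
Let $M\supset F(\tau)$ be a field with value group $\ZZ$ and residue field $\kappa$, and let $x_1,\dots,x_k\in M^*$.
\begin{enumerate}
\item If the $x_i$ satisfy a nonzero polynomial equation of degree at most $n$ over $K$, then the $\bar x_i$ satisfy one of degree at most $n$ over $\CC$.
\item If the $\bar x_i$ are algebraically independent over $\CC$, then the completion of $M$ can be identified with $\kappa((\tau))$ in such a way that $K\subset\CC((\tau))$ and $x_i=\bar x_i\tau^{\ord x_i}$ for all $i$.
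\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take the leading coefficients of the terms of least order in the equation. For (2), extend the elements $x_i/\tau^{\ord x_i}$ to a lift of a transcendence basis of $\kappa/\CC$. By Hensel's lemma, the field which this lift generates over $\CC$ is contained in a coefficient field of the completion. Expand in powers of $\tau$ over that field. We have $K\subset\CC((\tau))$ because $\CC(t)$ is dense in $K$.
\end{proof}

\section{Logarithmic forms and Jacobians}

\subsection{The volume form}
Shrink $C$ around $0$ so that $r(K_X+B)\sim0$ for some $r>0$. No bound on $r$ will be needed. There is then a rational $r$-canonical form $\omega$ on $X$ with divisor $-rB$, and $\ord_P\omega=-r$. Write $\omega=g_0\Theta_0^{\otimes r}$, where $g_0\in F$ and $\Theta_0$ is a rational $(d+1)$-form. Since $r$ divides $\ord g_0$, the field
\[
M=F(\tau,g_0^{1/r})
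\]
has value group $\ZZ$. Let $\kappa$ be its residue field. We define $\Theta\in\Omega^{d+1}_{M/\CC}$ and $\theta\in\Omega^d_{M/K}=\Omega^d_{M/\CC(\tau)}$ by
\[
\Theta=g_0^{1/r}\Theta_0=\frac{\dd\tau}{\tau}\wedge\theta .
\]
As $\dd\tau/\tau=\dd t/(mt)$, the power $\theta^{\otimes r}$ is a rational $r$-canonical form on $X_\eta$, with divisor $-rB_\eta$.

Let $\widetilde X$ be the normalization of $X$ in $M$. The valuation $\ord$ on $M$ defines a divisor $\widetilde P$ over $\widetilde X$ with function field $\kappa$. The sub-pair $(\widetilde X,-\dv\Theta)$ is the crepant pullback of $(X,B)$. By the ramification formula \cite[Proposition 5.20 and its proof]{KM98}, it is sub-lc and $\widetilde P$ is an lc place. So on a log resolution containing $\widetilde P$, the polar divisor of $\Theta$ is reduced and snc, and has $\widetilde P$ as a component. The smooth variety $\widetilde P$ is projective because $P$ is vertical. The Poincar\'e residue of $\Theta$ is a form
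\[
0\ne\vartheta\in H^0(\widetilde P,K_{\widetilde P}+S)
\]
for a reduced snc divisor $S$ on $\widetilde P$.

\begin{lemma}\label{lem:nonexact}
The form $\vartheta\in\Omega^d_{\kappa/\CC}$ is not the differential of a rational form.
\end{lemma}
\begin{proof}
Suppose $\vartheta=\dd\gamma$. Logarithmic forms pull back to logarithmic forms, so after blowing up $\widetilde P$ and enlarging $S$ we may assume that $\gamma$ is regular outside $S$. This contradicts Theorem \ref{thm:deligne}.
\end{proof}

\subsection{Jacobians}
From now on, differentials of elements of $M$ are taken over $K$.

\begin{lemma}\label{lem:key}
Let $x_1,\dots,x_d\in M$ and $J\in M^*$ satisfy
\[
J\theta=\dd x_1\wedge\dots\wedge\dd x_d.
\]
If $0\le k<d$ and $\bar x_1,\dots,\bar x_k$ are algebraically independent over $\CC$, then so are $\bar x_1,\dots,\bar x_k,\bar J$.
\end{lemma}
\begin{proof}
Multiplying $x_1,\dots,x_k,J$ and $x_d$ by powers of $\tau$, we may assume that $x_1,\dots,x_k,J$ have order $0$. By Lemma \ref{lem:leading}(2), we can embed $M$ in $\kappa((\tau))$ so that $x_i=\bar x_i$ for $i\le k$. The map $\sum a_j\tau^j\mapsto\sum(\dd a_j)\tau^j$ is a $\CC(\tau)$-derivation, so it induces a homomorphism
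\[
\Omega^\bullet_{M/\CC(\tau)}\longrightarrow\Omega^\bullet_{\kappa/\CC}((\tau))
\]
which commutes with $\dd$ and with wedge products.

This homomorphism sends $\theta$ to $\vartheta+O(\tau)$. Indeed, let $u_1,\dots,u_d\in M$ lift a transcendence basis of $\kappa/\CC$. Then $\tau,u_1,\dots,u_d$ are \'etale coordinates at the generic point of $\widetilde P$. Hence $\theta=a\,\dd u_1\wedge\dots\wedge\dd u_d$ with $\ord a=0$, and $\vartheta=\bar a\,\dd\bar u_1\wedge\dots\wedge\dd\bar u_d$.

Let $\beta$ be the coefficient of $\tau^0$ in the image of $x_{k+1}\,\dd x_{k+2}\wedge\dots\wedge\dd x_d$. Comparing the coefficients of $\tau^0$ in the given identity, we get
\[
\bar J\,\vartheta=\dd\bar x_1\wedge\dots\wedge\dd\bar x_k\wedge\dd\beta .
\]
If $\bar J$ is algebraic over $\CC(\bar x_1,\dots,\bar x_k)$, then $\dd\bar J$ is a linear combination of $\dd\bar x_1,\dots,\dd\bar x_k$, and so
\[
\vartheta=(-1)^k\,\dd\big(\bar J^{-1}\,\dd\bar x_1\wedge\dots\wedge\dd\bar x_k\wedge\beta\big).
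\]
This contradicts Lemma \ref{lem:nonexact}.
\end{proof}

\begin{prop}\label{prop:basis}
There are $x_1,\dots,x_d\in F^*$ such that $\bar x_1,\dots,\bar x_d$ are algebraically independent over $\CC$ and $\sum h(x_i)\le6^ddD$.
\end{prop}
\begin{proof}
By induction on $k$, we construct $x_1,\dots,x_k\in F^*$ with algebraically independent leading coefficients and with
\[
h_k:=h(x_1)+\dots+h(x_k)+(d-k)D\le6^kdD.
\]
The case $k=0$ is trivial. Suppose that $k<d$ and that $x_1,\dots,x_k$ are given. They are algebraically independent over $K$ by Lemma \ref{lem:leading}(1). Complete them by affine coordinates $x_{k+1},\dots,x_d$ to a transcendence basis of $F/K$, and put
\[
\alpha'=\dd x_1\wedge\dots\wedge\dd x_{d-1},\qquad\alpha=\alpha'\wedge\dd x_d .
\]
Write $\theta=\rho\alpha$ with $\rho\in M^*$. Then $g=\rho^r$ lies in $F$, and hence so does
\[
J=\frac1\rho\frac{\partial\rho}{\partial x_d}=\frac1{rg}\frac{\partial g}{\partial x_d}.
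\]
We have
\[
J\theta=\alpha'\wedge\dd\rho,\qquad(1+x_dJ)\theta=\alpha'\wedge\dd(x_d\rho).
\]
If $J=0$, then Lemma \ref{lem:key} applied to the second identity says that $1$ is transcendental. So $J\ne0$, and the same lemma applied to the first identity shows that $\bar x_1,\dots,\bar x_k,\bar J$ are algebraically independent.

It remains to bound $h(J)$. Let $E$ be the sum of the polar divisors of $x_1,\dots,x_d$ on $X_\eta$, so that $\deg E\le h_k$. The poles of $\alpha$ and of $\alpha'$ are bounded by $2E$. Thus $Z=\dv\alpha+2E$ is effective, and $\deg Z\le2h_k$ because $\deg K_{X_\eta}=-\deg B_\eta\le0$. Since $\dv g=-r(B_\eta+Z-2E)$ and $\dd g/g$ has only simple poles, its poles are bounded by $\Supp B_\eta+Z+E$. The identity $rJ\alpha=\alpha'\wedge\dd g/g$ now gives
\[
\dv J+Z-2E\ge-2E-(\Supp B_\eta+Z+E).
\]
Therefore $h(J)\le\deg(\Supp B_\eta+2Z+E)\le D+5h_k$. Replacing $x_{k+1}$ by $J$, we get $h_{k+1}\le6h_k$.
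\end{proof}

\section{Traces and finite quotients}\label{sec:trace}

In this section we pass from a transcendence basis to the whole function field. Let $L=\widehat F(\tau)$, and let $\lambda$ be its residue field. The extension $L/\widehat F$ is unramified and cyclic, and its Galois group $G$ multiplies $\tau$ by roots of unity. Hence $\lambda^G=\CC(P)$, and $\bar x$ is an eigenvector of $G$ for every $x\in F^*$. In the situation of Theorem \ref{thm:stable} we have $m=1$, so $G$ is trivial and Lemma \ref{lem:quotient} is not needed.

\begin{prop}\label{prop:generate}
Let $x=(x_1,\dots,x_d)$ be elements of $F^*$ with algebraically independent leading coefficients. Suppose that $F=K(x,y)$, and that $Q(x,y)=0$ for a nonzero polynomial $Q$ over $K$ of degree at most $n$. Then there are eigenvectors $z_1,\dots,z_p\in\lambda^*$ of $G$, with $p\le n$, such that
\begin{enumerate}
\item $q_j(\bar x,z_j)=0$ for nonzero polynomials $q_j$ over $\CC$ of degree at most $(n+1)!$, and
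\item $\lambda=\CC(\bar x,z_1,\dots,z_p)$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $Q(x,Y)=a_0Y^e+\dots+a_e$ with $a_i\in K[x]$ and $a_0\ne0$. The $x_i$ are algebraically independent over $K$, so $1\le e\le n$. Let $y_1,\dots,y_e$ be the roots of this polynomial, and put
\[
W=L\cap(\CC y_1+\dots+\CC y_e).
\]
This space is $G$-stable, since automorphisms over $\widehat F$ permute the roots. For $i\in\ZZ$, the leading coefficients of the elements of $W$ of order $i$ form, together with $0$, a $G$-stable $\CC$-subspace $W_i\subset\lambda$. We have $\sum\dim W_i=\dim W\le n$. Choose a basis of eigenvectors in each $W_i$, and let $z_1,\dots,z_p$ be all these vectors.

(1) An element $w=\sum c_iy_i$ of $W$, where $c_i\in\CC$, is a root of
\[
\Phi(T)=\prod_{\sigma\in S_e}\Big(T-\sum_ic_iy_{\sigma(i)}\Big).
\]
The coefficients of $\Phi$ are symmetric of degree at most $e!$ in the roots, so they are polynomials of degree at most $e!$ in the $a_i/a_0$. Thus $a_0^{e!}\Phi$ is a nonzero element of $K[x,T]$ of degree at most $(n+1)e!\le(n+1)!$. Now apply Lemma \ref{lem:leading}(1) to $x_1,\dots,x_d,w$, where $\bar w=z_j$.

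(2) Let $\lambda'=\CC(\bar x,z_1,\dots,z_p)$. It contains every $W_i$, and $\lambda/\lambda'$ is finite because $\dim P=d$. Identify $L$ with $\lambda((\tau))$ by Lemma \ref{lem:leading}(2), so that the subfield $L'=\lambda'((\tau))$ contains $K(x)$. Since $L=\lambda\otimes_{\lambda'}L'$, the trace $\Tr:L\to L'$ acts on each coefficient as the trace of $\lambda/\lambda'$. The conjugates of $y$ over $L'$ are among the $y_i$, so
\[
w=y-\frac{\Tr y}{[L:L']}
\]
belongs to $W$. All its coefficients have trace zero. If $w\neq0$, then $\bar w$ is a nonzero element of $\lambda'$ with trace zero, which is impossible. Hence $y\in L'$. So $L'$ contains the dense subfield $F(\tau)$ of $L$, and $\lambda'=\lambda$.
\end{proof}

The order of $G$ is not bounded. The next lemma shows that this does not matter. The degree of a subvariety of $(\CC^*)^k$ means the degree of its closure in $\mathbb{P}^k$.

\begin{lemma}\label{lem:quotient}
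Fix natural numbers $k,b$. Let $V\subset(\CC^*)^k$ be a closed subvariety of degree at most $b$, invariant under translation by a finite subgroup $G\subset(\CC^*)^k$. Then $V/G$ lies in a birationally bounded set which depends only on $k$ and $b$.
\end{lemma}
\begin{proof}
Let $\Lambda\subset\ZZ^k$ be the lattice of characters which are trivial on $G$, and put $\Sigma=\Lambda\cap[-b,b]^k$. The polynomials of degree at most $b$ which vanish on $V$ cut it out as a set. They form a $G$-stable space, which has a basis of eigenvectors. Dividing each eigenvector by one of its monomials, we see that $V/G\subset\Spec\CC[\Lambda]$ is the zero set of Laurent polynomials with exponents in $\Sigma$.

The lattice $\Lambda_0=\Lambda\cap\QQ\Sigma$ is a direct summand of $\Lambda$. Hence $V/G$ is the product of a torus with a variety $V_0\subset\Spec\CC[\Lambda_0]$ cut out by the same Laurent polynomials. There are finitely many possibilities for $\Sigma$. For each of them there are finitely many for $\Lambda_0$, since $\ZZ\Sigma\subset\Lambda_0\subset\ZZ^k\cap\QQ\Sigma$. Fix a basis of each such $\Lambda_0$. In these coordinates $V_0$ is cut out by equations of bounded degree, so it has bounded degree by B\'ezout's theorem.
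\end{proof}

\section{Proof of Main Theorems}

\begin{proof}[Proof of Theorem \ref{thm:core}]
Let $P$ be a vertical lc place, and take $x=(x_1,\dots,x_d)$ from Proposition \ref{prop:basis}. A general $\CC$-linear combination $y$ of the affine coordinates is a primitive element of $F/K(x)$, and $h(y)\le D$. By Lemma \ref{lem:relation}, we may apply Proposition \ref{prop:generate} with
\[
n=(d+1)(6^ddD+D)^d.
\]
Let $V\subset(\CC^*)^{d+p}$ be the closed subvariety with generic point $(\bar x,z_1,\dots,z_p)$. Its function field is $\lambda$. It is an irreducible component of $\{q_1=\dots=q_p=0\}$. Indeed, on a component containing $V$ the first $d$ coordinates are algebraically independent, so the equations make the other coordinates algebraic over them. By B\'ezout's theorem, $\deg V\le((n+1)!)^n$.

All the coordinates are eigenvectors, so $G$ acts on $V$ through a finite subgroup of the torus. The function field of $V/G$ is $\lambda^G=\CC(P)$, and Lemma \ref{lem:quotient} completes the proof.
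\end{proof}

For the Fano case we first make $P$ the support of a whole fiber. This is a standard use of the minimal model program; compare \cite[Lemma 2.4]{Jia23} and \cite[Section 5]{BlL26}. We use \cite[Theorem 1.2, Corollary 3.9.2]{BCHM10} in the following form. Let $(Y,\Gamma)$ be a $\QQ$-factorial klt pair, projective over $C$, with $\Gamma$ big and $K_Y+\Gamma$ pseudo-effective over $C$. Then it has a good minimal model over $C$, and hence a log canonical model if $K_Y+\Gamma$ is big over $C$.

\begin{lemma}\label{lem:fano}
Let $(X,\Delta)$ be an lc pair with a fibration $f:X\to C$, and let $P$ be an lc place over $0\in C$. Suppose that $-(K_X+\Delta)$ is $f$-ample and that a general fiber is $\epsilon$-lc, where $0<\epsilon<1$. After shrinking $C$ around $0$, there is a fibration $X''\to C$, birational to $X$ over $C$, such that
\begin{itemize}
\item $X''$ is klt, $-K_{X''}$ is ample over $C$, and a general fiber of $X''\to C$ is $\epsilon$-lc;
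\item $P$ is the support of the fiber of $X''$ over $0$, and $(X'',P)$ is lc.
\end{itemize}
\end{lemma}
\begin{proof}
Take a log resolution $\mu:Y\to X$ of $(X,\Delta+f^*0)$ on which $P$ is a divisor, and put $Y_0=\mu^*f^*0$. We may assume that $C$ is affine, and that the vertical components of $\Delta$ and the vertical $\mu$-exceptional divisors lie over $0$. Let $A$ be $1/j$ times a general member of $|-j(K_X+\Delta)|$, with $j$ large and divisible, and write
\[
K_Y+\Xi=\mu^*(K_X+\Delta+A)\sim_\QQ0.
\]
The coefficients of $\Xi$ are at most $1$, the horizontal ones are at most $1-\epsilon$, and that of $P$ is $1$.

Let $E$ be the sum of the horizontal $\mu$-exceptional divisors and the components of $Y_0$ other than $P$. For small rational $\delta>0$, the divisor $\Xi-\delta Y_0$ has coefficients less than $1$, and its negative part is supported in $E$. So there is a $\QQ$-divisor $R\ge0$ with support exactly $E$ such that $\Gamma=\Xi-\delta Y_0+R$ has coefficients in $[0,1)$. The pair $(Y,\Gamma)$ is klt, $\Gamma\ge\mu^*A$ is big over $C$, and $K_Y+\Gamma\sim_{\QQ,C}R$. Let $(X',\Gamma')$ be a good minimal model over $C$.

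A rational function on $Y$ with poles only along $E$ is regular on the normal projective variety $X_\eta$, so it lies in $\CC(C)$. It is regular on $C$, because $E$ contains no whole fiber. Thus all sections of multiples of $R$ come from $H^0(C,\mathcal{O}_C)$. The same holds for the pushforward of $R$ to $X'$, which is semiample, and is therefore zero. So $Y\dashrightarrow X'$ contracts $E$, and $-K_{X'}\sim_{\QQ,C}\Gamma'$ is big over $C$. Let $X''$ be the log canonical model over $C$ of the klt pair $(X',(1+\delta')\Gamma')$, for small rational $\delta'>0$. Then $-K_{X''}$ is ample over $C$ and $X''$ is klt.

The birational contraction $Y\dashrightarrow X''$ contracts $E$. So the fiber over $0$ has support $P$, and the pushforward $\Xi''$ of $\Xi$ satisfies $\Xi''\ge P$. Since $K_Y+\Xi\sim_\QQ0$, the sub-pair $(Y,\Xi)$ and the pair $(X'',\Xi'')$ have the same discrepancies. Hence $(X'',\Xi'')$ is lc with $\epsilon$-lc general fiber. As $K_{X''}$ and $P$ are $\QQ$-Cartier, the remaining assertions follow.
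\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Replacing $\Delta$ by $\Delta+\lct(X,\Delta;f^*0)f^*0$ preserves the hypotheses. So let $P$ be a vertical lc place of $(X,\Delta)$. We may assume $\epsilon<1$. Let $a,u$ be as in Theorem \ref{thm:fibers}.

In case (1), replace $X$ by the model of Lemma \ref{lem:fano}. Then $P\sim_{\QQ,C}0$, so Theorem \ref{thm:complement} applies. After shrinking $C$ around the image of $P$, we get an lc pair $(X,B)$ with $B\ge P$ and $I(K_X+B)\sim0$. Put $H=-aK_{X_\eta}$. In case (2), put $B=\Delta$ and $H=a(K_X+\Delta+uN)|_{X_\eta}$.

In both cases $K_X+B\sim_{\QQ,C}0$, and $P$ is an lc place of $(X,B)$. By Theorem \ref{thm:fibers}, $H$ is very ample and $H^d\le\max\{a^{d+1},(au)^dv\}$. Adjunction on a general curve section of $X_\eta$ gives $\deg K_{X_\eta}+(d-1)H^d\ge-2$, so
\[
\deg B_\eta=-\deg K_{X_\eta}\le(d+1)H^d.
\]
The nonzero coefficients of $B_\eta$ are at least $\min\{1/I,c\}$, so $\deg\Supp B_\eta$ is bounded as well. Now apply Theorem \ref{thm:core}.
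\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
For a closed point $0\in C$, the pair $(X,\Delta+f^*0)$ is lc. So every component of the fiber over $0$ has coefficient $1$ in $\Delta+f^*0$, and $\lct(X,\Delta;f^*0)=1$. These components are therefore among the lc places of Theorem \ref{thm:flat}.
\end{proof}

\begin{rem}
We have stated two conventions which are implicit in \cite{Jia23} and are used in the proofs there. The morphism $f$ in Theorem \ref{thm:stable} is a fibration, and the places in Theorem \ref{thm:flat} are vertical. Horizontal places cannot be included: the pair $(C\times\mathbb{P}^1,C\times\{0,\infty\})$ has lc places isomorphic to $C$, and the genus of $C$ is arbitrary.
\end{rem}

\begin{thebibliography}{BCHM10}

\bibitem[AK00]{AK00} D. Abramovich and K. Karu, \emph{Weak semistable reduction in characteristic 0}, Invent. Math. \textbf{139} (2000), 241--273.

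\bibitem[ALT19]{ALT19} K. Adiprasito, G. Liu and M. Temkin, \emph{Semistable reduction in characteristic 0}, arXiv:1810.03131.

\bibitem[Bir19]{Bir19} C. Birkar, \emph{Anti-pluricanonical systems on Fano varieties}, Ann. of Math. (2) \textbf{190} (2019), 345--463.

\bibitem[Bir21]{Bir21} C. Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. (2) \textbf{193} (2021), 347--405.

\bibitem[Bir23]{Bir23} C. Birkar, \emph{Geometry of polarised varieties}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{137} (2023), 47--105; arXiv:2006.11238.

\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. D. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BL20]{BL20} C. Birkar and K. Loginov, \emph{Bounding non-rationality of divisors on 3-fold Fano fibrations}, arXiv:2007.15754.

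\bibitem[BQ24]{BQ24} C. Birkar and S. Qu, \emph{Irrationality of degenerations of Fano varieties}, arXiv:2401.07233.

\bibitem[BlL26]{BlL26} H. Blum and Y. Liu, \emph{Valuative independence for Calabi--Yau varieties}, arXiv:2604.27890.

\bibitem[Del71]{Del71} P. Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{40} (1971), 5--57.

\bibitem[HMX18]{HMX18} C. D. Hacon, J. McKernan and C. Xu, \emph{Boundedness of moduli of varieties of general type}, J. Eur. Math. Soc. \textbf{20} (2018), 865--901.

\bibitem[Jia23]{Jia23} J. Jiao, \emph{Locally stable degenerations of log Calabi-Yau pairs}, arXiv:2302.08352.

\bibitem[Kol23]{Kol23} J. Koll\'ar, \emph{Families of varieties of general type}, Cambridge Tracts in Math. 231, Cambridge Univ. Press, 2023.

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. 134, Cambridge Univ. Press, 1998.

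\bibitem[KS06]{KS06} M. Kontsevich and Y. Soibelman, \emph{Affine structures and non-Archimedean analytic spaces}, in The unity of mathematics, Progr. Math. 244, Birkh\"auser, 2006, 321--385.

\bibitem[MN15]{MN15} M. Musta\c{t}\u{a} and J. Nicaise, \emph{Weight functions on non-Archimedean analytic spaces and the Kontsevich--Soibelman skeleton}, Algebr. Geom. \textbf{2} (2015), 365--404.

\end{thebibliography}

\end{document}
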